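\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}

\title{\bf Permutation-invariant quantum codes of length $(\frac34+o(1))\,d^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
We study quantum codes that encode one qubit in the symmetric subspace of $n$ qubits. The known families of distance $d$ have length $(1+o(1))d^2$. Bond, Min\'a\v r, Ozols, Safavi-Naini and Visnevskyi conjectured from numerical evidence that the least length is $(3d^2+1)/4$. We prove that codes of length $(\frac34+o(1))d^2$ exist. This establishes the existence half of the conjecture to leading order. The codes are exact. They are obtained by deforming a degenerate system whose linearization is block triangular.
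\end{abstract}
\hrule
\medskip
\noindent\textbf{MSC2020:} 81P73; 41A17; 94A20; 14T90

\section{Introduction}

\paragraph{Permutation-invariant codes.}
The state space of $n$ qubits has dimension $2^n$. Very little of it survives symmetrization:
\begin{center}
\textit{``The states fixed by all permutations of the qubits form a space of dimension $n+1$.''}
\end{center}
Ruskai \cite{Ruskai} found that this small space still contains error-correcting codes, and Pollatsek and Ruskai \cite{PR} began their systematic study. These \emph{permutation-invariant codes} correct the loss of qubits at unknown positions. They also yield codes for a single large spin and for two bosonic modes \cite{AAB26}.

\paragraph{Short codes.}
Let $n(d)$ be the least length of such a code with one logical qubit and distance at least $d$. Ouyang \cite{Ouyang} proved $n(d)\le d^2$. His codewords are supported on Hamming weights that are $d$ apart and belong alternately to the two logical states. Aydin, Alekseyev and Barg \cite{AAB24} obtained $n(d)\le d^2-d+1$ for odd $d$. A quadratic lower bound was recently proved by Zhang and Chen \cite{ZC} (see also \cite{minlength}), so the remaining question concerns the constant.

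A count of parameters suggests an answer. The Knill--Laflamme conditions \cite{KL} impose $3(d^2-1)$ real equations on a Grassmannian of real dimension $4(n-1)$, and the two numbers balance near $n=\frac34d^2$. Bond, Min\'a\v r, Ozols, Safavi-Naini and Visnevskyi \cite{Bond} found numerical solutions of lengths $7,19,37,61,91$ for $d=3,5,7,9,11$. They conjectured that, for odd $d$,
\begin{equation}\label{eq:conj}
n(d)=\tfrac14(3d^2+1)\,.
\end{equation}
The equations are real and quadratic, so the count does not by itself produce a solution.

\paragraph{The goal.}
We know of no construction in the literature with a leading constant below $1$. We reach the conjectured constant.
\begin{center}
\underline{We prove that $n(d)\le(\frac34+o(1))\,d^2$.}
\end{center}
The precise statement is Theorem \ref{th:main}. Thus $t$ errors can be corrected with $(3+o(1))t^2$ qubits instead of $(4+o(1))t^2$. We prove neither the matching lower bound nor the exact formula \eqref{eq:conj}.

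\paragraph{The degeneration.}
Near a given Hamming weight, the Knill--Laflamme conditions say that certain products of amplitudes are orthogonal to band-limited functions. We first solve this local problem with periodic amplitudes of the form $\delta^{v(k)}\beta_k$. The exponents $v(k)$ are chosen so that few products survive as $\delta\to0$. The surviving nonlinear products form a forest and can be prescribed freely. The others give a linear system, which has full rank for generic phases. The main work is to choose $v$ so that almost every amplitude is used. The local solutions are then assembled with exponentially small errors, and a fixed point argument removes these errors.

\paragraph{Related techniques.}
The largest amplitudes form a sparse alternating pattern, as in \cite{Ouyang}. Solving a system through a monomial degeneration is the principle of Viro's patchworking \cite{Viro}, and bounding a rank in this way is the idea of Draisma's work on secant varieties \cite{Draisma}. We also use the weighted Bernstein--Walsh argument \cite{ST} and Beurling's method of weak limits \cite{Beurling}. Fixed point methods were used to construct spherical designs in \cite{BRV}.

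\paragraph{Structure of the paper.}
Section \ref{sec:codes} gives the equations and defines their periodic models. The exponents are constructed in Section \ref{sec:val}, and the models in Section \ref{sec:models}. The codes are obtained in Section \ref{sec:global}. Section \ref{sec:out} lists some open questions. Appendix \ref{sec:not} contains notations and standard facts on band-limited functions.

\section{Permutation-invariant codes}\label{sec:codes}

For $0\le w\le n$, the Dicke state $|w\rangle\in(\CC^2)^{\otimes n}$ is the normalized sum of the basis vectors of Hamming weight $w$.

\begin{defi}
A \emph{code of length $n$} is a two-dimensional subspace of the span of the Dicke states. It has \emph{distance at least $d$} if every operator acting on at most $d-1$ qubits compresses to a scalar on it.
\end{defi}

\subsection{The equations}
A \emph{family} is a pair $(m,s)$, where $m\ge0$ is an integer and $s$ is a function on $\ZZ$. For even $m$ we take $s(k)=(-1)^k$. For odd $m$ there are two families: $s$ is the indicator of the even integers or of the odd integers. Given positive integers $g,M$ with $Mg\le n$, put
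\[
\gamma_m(k)=\prod_{l=1}^{mg}\sqrt{(gk+l)(n-gk-l+1)}\,.
\]
The following is a form of the conditions in \cite[Section 4]{AAB24}.

\begin{prop}\label{pr:KL}
Let $(\chi_k)$ be a nonzero complex sequence supported in $0\le k\le n/g$. Suppose that
\begin{equation}\label{eq:KL}
\sum_k s(k)\,\chi_k\overline{\chi_{k+m}}\,\gamma_m(k)\,p(k)=0
\end{equation}
for every family with $m\le M$ and every polynomial $p$ of degree at most $(M-m)g$. Then $\psi_0=\sum_{k\text{ even}}\chi_k|gk\rangle$ and $\psi_1=\sum_{k\text{ odd}}\chi_k|gk\rangle$ span a code of distance at least $Mg+1$.
\end{prop}
\begin{proof}
Let $t=Mg$. By symmetry, linearity and passage to adjoints, it suffices to treat a matrix unit $E$ on the first $t$ qubits that takes a word of weight $i$ to one of weight $i+l$, with $l\ge0$. Its only possibly nonzero matrix elements are
\[
\langle w+l|E|w\rangle=\frac{\binom{n-t}{w-i}}{\sqrt{\binom nw\binom n{w+l}}}
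=\frac{(n-t)!}{n!}\;w^{\underline i}\,(n-w-l)^{\underline{t-l-i}}\,\sqrt{(w+l)^{\underline l}\,(n-w)^{\underline l}}\,.
\]
The compression of $E$ vanishes unless $l=mg$. In that case, at $w=gk$, the right side is $\gamma_m(k)$ times a polynomial of degree $(M-m)g$. For odd $m$ the compression is off-diagonal, and \eqref{eq:KL} makes it zero. For even $m$ it is diagonal, and \eqref{eq:KL} makes its two entries equal. The case $m=0$, $p=1$ gives $\|\psi_0\|=\|\psi_1\|\neq0$.
\end{proof}

\subsection{The local problem}
Let $f=(f_{m,s})$ be a finite collection of functions on $\ZZ$ indexed by families, whose component $f_0$ with $m=0$ is real. Let $H(f)$ be the Hermitian band matrix with
\begin{equation}\label{eq:H}
H(f)_{k+m,k}=\sum_s s(k)f_{m,s}(k)\qquad(m\ge0)\,.
\end{equation}
For $c>0$ and an odd integer $L$, put
\[
\rho(u)=\sqrt{1-u^2}\,,\qquad \sigma_m=\frac{2}{cL}\,\rho\Big(\frac mL\Big)\quad(0\le m<L)\,.
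\]
A \emph{test system} is a collection of entire functions $f_{m,s}$, $0\le m<L$, such that $f_{m,s}(z)=O(e^{\sigma_m|\operatorname{Im}z|})$ and $f_0$ is real on $\RR$.

\begin{defi}\label{def:model}
A \emph{$(c,L)$-model} is a sequence $\alpha$ with $\alpha_{k+\Pi}=\vartheta\alpha_k$, for some even $\Pi$ and some $|\vartheta|=1$, such that:
\begin{itemize}
\item[(i)] $\sum_{k=1}^\Pi\overline{\alpha_k}\,(H(f)\alpha)_k=0$ for every $\Pi$-periodic test system $f$;
\item[(ii)] the only test system with $H(f)\alpha=0$ is $f=0$.
\end{itemize}
\end{defi}

\section{Valuations}\label{sec:val}

Here and in Section \ref{sec:models}, we fix $c>\frac34$ and take $L=2N+1$ with $N$ large. All asymptotic estimates are uniform as $N\to\infty$.

\subsection{Sites, gaps and fillings}
The function $h(u)=\rho(u)+2\rho(1-u)-2$ is concave on $[0,1]$, increases on $[0,\frac12]$ and vanishes at $1$. Its primitive $I(u)=\int_0^uh$ is elementary, and
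\begin{equation}\label{eq:num}
h(\tfrac14)=0.2911\ldots,\quad I(\tfrac14)=-0.0259\ldots,\quad I(\tfrac5{16})=-0.0041\ldots,\quad I(\tfrac13)=0.0045\ldots
\end{equation}
Let $\theta\in(\frac5{16},\frac13)$ satisfy $I(\theta)=0$. Put
\[
N_0=2\lfloor N/8\rfloor,\quad N_1=2\lfloor\theta N/2\rfloor,\quad \eta=N^{-3/2},\quad\kappa=N^{-1/4},\quad \lambda(u)=1-2\eta u-\kappa\one_{u>N_0}\,.
\]
Define $\xi(r)$ for $r\in\ZZ$ and $\zeta(i)$ for $i\ge0$ by $\xi(0)=\zeta(0)=0$ and
\[
\xi(r)-\xi(r-1)=\lambda(r)\,,\qquad \zeta(i)-\zeta(i-1)=\lambda(u_i)\,,\qquad u_i=N_0+\frac{i-\varsigma}4\,.
\]
Both functions are strictly concave, and their increments are $1+o(1)$ at arguments of size $O(N)$. We choose $\varsigma\in(0,1)$ so that no $\zeta(i)$ with $i\ge1$ equals $\xi(r)$ or $\xi(r)-\lambda(r')$ for integers $r,r'$. This excludes only countably many values.

Given an integer $0\le x\le N$, we write $\varphi(i)=\xi(i-x)$.

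\begin{lemm}\label{le:fields}
\leavevmode
\begin{itemize}
\item[(a)] If $r\ge N_0$ and $l\ge1$, then $\zeta(l)>\xi(r+l)-\xi(r)$.
\item[(b)] The difference $\varphi-\zeta$ increases on $0\le i\le N_1+N^{7/8}$. Its increment at $i$ is at least $\kappa$ when $i-x\le N_0$.
\item[(c)] For $1/N\le u\le\theta$, there is $x=O(N^{3/4})$ for which $\varphi-\zeta$ changes sign at $uN+O(N^{1/2})$.
\item[(d)] If $x\ge N^{4/5}$, then $\varphi(i)<\zeta(i)$ for $1\le i\le N+x$.
\end{itemize}
\end{lemm}
\begin{proof}
Part (a) follows from $u_i<N_0+i$. The increment in (b) is $\lambda(i-x)-\lambda(u_i)$. Since $\theta<\frac13$, the difference $u_i-i$ is at least a positive multiple of $N$ in the stated range. Hence the increment is at least a positive multiple of $N^{-1/2}$, and it exceeds $\kappa$ if $i-x\le N_0$. Next, $\zeta(i)=i-O(N^{3/4})$ and $\varphi(i)\le(i-x)_+$, which gives (d). For (c), take the least $x$ with $\varphi<\zeta$ at $\lfloor uN\rfloor$. Then $x=O(N^{3/4})$ and $\varphi-\zeta>-2$ there, so the sign changes within $O(N^{1/2})$ steps.
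\end{proof}

We shall cut $\ZZ$ at points called \emph{sites}. The interval between two consecutive sites $A_0<B_0$ is a \emph{gap}. Its length will be $L+2x$, and $x$ is its \emph{excess}. Its interior points are
\[
A_i=A_0+2i\,,\qquad B_i=B_0-2i\qquad(1\le i\le N+x)\,.
\]
We name the distances below $L$ by $Z_i=2i$ and $X_r=L-2r$, for $1\le i,r\le N$. Thus $A_0A_i$ and $B_0B_i$ have distance $Z_i$, and $A_iB_{i'}$ has distance $X_{i+i'-x}$, whenever these are defined.

\begin{defi}
A \emph{filling} of a gap consists of $a_0=b_0=0$ and $a_i,b_i\in(0,\infty]$ for $1\le i\le N+x$, such that
\begin{equation}\label{eq:fill}
a_i\ge\zeta(i)\,,\qquad b_i\ge\zeta(i)\,,\qquad a_i+b_{i'}\ge\varphi(i+i')\qquad(i,i'\ge0)\,.
\end{equation}
\end{defi}

Only finitely many fillings will be used. Choose $T$ with $\xi(N_1)<T<\xi(N_1+1)$, different from every $\zeta(i)$ and from every sum of two entries of these fillings. Put
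\[
v(A_i)=\min(a_i,T),\quad v(B_i)=\min(b_i,T),\quad \Phi(Z_i)=\min(\zeta(i),T),\quad\Phi(X_r)=\min(\xi(r),T)\,.
\]
A distance $m$ is \emph{low} if $\Phi(m)<T$ and \emph{high} otherwise. The low distances are the $X_r$ with $r\le N_1$ and the $Z_i$ with $i\le N_2$, where $N_1\le N_2=N_1+O(N^{3/4})$. An \emph{edge} is a pair $A_0A_i$, $B_0B_i$ or $A_iB_{i'}$ at a low distance for which the corresponding inequality in \eqref{eq:fill} is an equality.

\begin{prop}\label{pr:tight}
For all $k$ and $1\le m<L$, one has $v(k)+v(k+m)\ge\Phi(m)$. For low $m$, equality holds exactly on the edges. For high $m$, it holds exactly when one point is a site and the other has $v=T$.
\end{prop}
\begin{proof}
This is clear if one point has $v=T$, because $v>0$ away from the sites. A point $A_i$ or $B_i$ with $v<T$ has $i\le N_2<N/3$. It lies within $L/3$ of $A_0$ or $B_0$ respectively, which we call its own site. Two such points at distance less than $L$ have equal or adjacent own sites.

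Suppose first that the sites are equal. If one of the points is the site, \eqref{eq:fill} applies. Otherwise the inequality is strict, since $\zeta(i)+\zeta(i')>\zeta(i+i')>\zeta(|i-i'|)$.

Suppose next that the sites are adjacent. If both points lie in the gap between them, \eqref{eq:fill} applies. Otherwise, move a point lying outside to its own site. This lowers $v$ strictly and does not lower $\Phi$, so the original inequality was strict. Finally, the choice of $T$ excludes equality at a high distance when both points have $v<T$.
\end{proof}

\subsection{Three kinds of gaps}
Call a filling \emph{acyclic} if its edges form a forest in which $A_0$ and $B_0$ are not connected.

\begin{prop}[\textbf{Plain gaps}]\label{pr:plain}
Suppose that $x=0$, or that $\varphi(i)<\zeta(i)$ for $1\le i\le N_0+x$. Then $a_i=b_i=\max(\zeta(i),\varphi(i))$ is an acyclic filling. It has two edges at each low $Z_i$ with $\varphi(i)<\zeta(i)$, and two at each low $X_{i-x}$ with $\varphi(i)>\zeta(i)$.
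\end{prop}
\begin{proof}
It suffices to show that $a_i+b_{i'}>\varphi(i+i')$ for $i\ge i'\ge1$. For $x=0$ this follows from the strict concavity of $\xi$. Otherwise let $q=N_0+x$. If $i\ge q$, use Lemma \ref{le:fields}(a). If $i+i'\le q$, use $\zeta(i)+\zeta(i')>\zeta(i+i')>\varphi(i+i')$. In the remaining case, concavity and Lemma \ref{le:fields}(a) give
\[
\zeta(i)+\zeta(i')\ge\zeta(q)+\zeta(i+i'-q)>\varphi(i+i')\,.\qedhere
\]
\end{proof}

\begin{prop}[\textbf{One-sided gaps}]\label{pr:one}
Suppose that $x=O(N^{3/4})$ and that $\varphi-\zeta$ changes sign between $i_0$ and $i_0+1$, where $1\le i_0\le N_0-N^{7/8}$. There is an acyclic filling with one edge at each $Z_i$ for $i\le i_0$, at least two at each $X_r$ for $i_0+2\le r\le N_1$, and at least six at each $X_r$ for $N_0<r<u_{i_0}-1$.
\end{prop}
\begin{proof}
For indices between $1$ and $N_1+x$, put
\[
a_i=\max(\zeta(i),\varphi(i))\,,\qquad b_{i'}=\max_{0\le i\le N_1+x}\big(\varphi(i+i')-a_i\big)\,,
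\]
and let all later entries be $\infty$.

We check that $b_{i'}>\zeta(i')$. Let $q=N_0+x$. If $i'>i_0$, take $i=0$. If $i_0+1+i'\le q$, take $i=i_0+1$ and use Lemma \ref{le:fields}(b). Otherwise take $i=q-i'\le i_0$. The same lemma gives $\varphi(q)-\zeta(q)\ge\kappa(N^{7/8}-1)$, whereas $\zeta(i)+\zeta(i')-\zeta(q)=O(N^{1/2})$. The claim follows, and so does \eqref{eq:fill}.

The increment at $i$ of $i\mapsto\varphi(i+i')-a_i$ has the sign of $u_i-i-i'+x$ for $i\le i_0$, and this quantity decreases with $i$. The increment is negative for $i\ge i_0+2$. At $i_0+1$ it is nonzero by the choice of $\varsigma$. It can be positive there only if the earlier increments are, since $a_{i_0+1}-a_{i_0}>\lambda(u_{i_0+1})$. Hence there is a unique local maximum. Each $B_{i'}$ with $i'\geq1$ therefore lies on at most one edge. Each $A_i$ with $i\ge1$ is joined to at most one site, so the filling is acyclic.

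The points $A_i$ give the edges $A_0A_i$ for $i\le i_0$, and one edge $A_iB_0$ at each $X_r$ with $i_0<r\le N_1$. Now let $i_0+2\le r\le N_1$ and $i\le i_0+1$. The pair $A_iB_{r+x-i}$ is an edge exactly when
\[
\big(i=0\ \text{ or }\ \lambda(r)>a_i-a_{i-1}\big)\quad\text{and}\quad\lambda(r+1)<a_{i+1}-a_i\,.
\]
This holds for $i=0$ if $r\ge N_0$. It holds for one of $i_0,i_0+1$ if $r<u_{i_0}$. If $N_0<r<u_{i_0}-1$, it also holds for the three indices with $r<u_i<u_{i+1}<r+1$.
\end{proof}

The last kind of gap concentrates many edges on two distances.

\begin{prop}[\textbf{Chain gaps}]\label{pr:chain}
Let $w$ be even, with $2\le w\le N_1$. For some $x=O(N^{3/4})$ there is an acyclic filling with the following edges:
\begin{itemize}
\item two at each $X_r$ with $\min(w,N_0)<r\le N_1$;
\item two more at each $X_r$ with $N_0<r<w-1$;
\item at least $\min(w,2N_0-w)-o(N)$ more at each of $X_{w-1}$ and $X_w$.
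\end{itemize}
\end{prop}
\begin{proof}
Let $\nu_0=0$ if $w\le N_0$, and $\nu_0=N^{5/8}$ otherwise. Take the largest $x$ such that
\[
\nu:=\xi(w)-\lambda(w)(w+x)\ge\nu_0\,.
\]
At $x=0$ this expression equals $\eta w(w-1)+\kappa N_0\one_{w>N_0}$. Hence $0\le x=O(N^{3/4})$ and $\nu<\nu_0+1$. Put
\[
S=w+x,\quad q=\min(w,N_0)+x,\quad p=q-\lceil N^{7/8}\rceil,\quad e(l)=\nu+\lambda(w)l-\varphi(l)\,.
\]
The function $e$ is strictly convex and vanishes at $S-1$ and $S$. For $l\le S$,
\begin{equation}\label{eq:e}
e(l)=\eta(S-l)(S-l-1)+\kappa\,(q-l)_+\one_{w>N_0}\,.
\end{equation}
With $e^*(i)=e(\min(i+p,S))$, define for $i\ge1$
\[
a_i=b_i=\begin{cases}
\frac\nu2+\lambda(w)i-e^*(i)& q-p<i\le p\quad\text{(inner indices)},\\
\varphi(i)& q<i\le N_1+x\quad\text{(outer indices)},\\
\infty&\text{otherwise}.
\end{cases}
\]

We first show that $a_i>\max(\zeta(i),\varphi(i))$ for inner $i$, and that $\varphi(q)>\zeta(q)$. If $w\le N_0$, then $e^*=0$ on inner indices, $\lambda(w)$ exceeds every increment of $\zeta$, and $e(i)>1$ for $i\le p$. If $w>N_0$, then $e^*(i)$, $e(q)$ and $\lambda(w)i-\zeta(i)$ are $O(N^{1/2})$, while $e(l)\ge N^{5/8}$ for $l\le p$. The inequalities follow in both cases. Lemma \ref{le:fields}(b) then gives $a_i>\zeta(i)$ for outer $i$.

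Next let $i'$ be outer and $i\geq1$. We claim that $\varphi(i+i')-\varphi(i')<a_i$. For $w>N_0$ this follows from Lemma \ref{le:fields}(a). For $w\le N_0$ the left side is less than $\lambda(w)i$, which settles inner $i$. For outer $i$ it is at most
\[
\varphi(i+q)-\varphi(q)<\varphi(i)+\lambda(w)q-\varphi(q)=\varphi(i)-\nu\,.
\]

Finally, for two inner indices,
\[
a_i+b_{i'}-\varphi(i+i')=e(i+i')-e^*(i)-e^*(i')\,.
\]
If both values of $e^*$ vanish, this is nonnegative, with equality for $i+i'\in\{S-1,S\}$. These edges form a path, with $2p-S-O(1)$ edges at each of the two distances. If only $e^*(i)$ is positive, the expression is nonnegative, with equality exactly for $i'=p$. These edges and their mirror images attach leaves to the path, two at each $X_r$ with $N_0<r<w-1$. If both values are positive, then $w>N_0$ and $i+i'<2(S-p)<p$, so the expression is positive by \eqref{eq:e}. The only other edges are $A_iB_0$ and $A_0B_i$ for outer $i$.
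\end{proof}

\subsection{Mixing the gaps}
To account for the high distances, we give each gap a \emph{threshold} $r_0\in[N_1,N]$, with $r_0=N_1$ if $x=0$. An index $i$ is \emph{reserved} for $X_{i-x}$ if $r_0<i-x\le N$. It is reserved for $Z_i$ if $i-x\le r_0$ and $N_2<i\le N$. In both cases $v(A_i)=v(B_i)=T$. An edge or reserved index at an odd distance $m$ belongs to the family $(m,s)$ with $s(A_0)=1$.

\begin{theo}\label{th:mix}
For large $N$ there is a decomposition of $\ZZ$ into gaps with acyclic fillings and thresholds, periodic with even period $\Pi$, such that one period contains
\begin{itemize}
\item[(i)] more than $\sigma_0\Pi/\pi$ sites;
\item[(ii)] at least $\sigma_m\Pi/\pi+3$ edges of each family with low $m$;
\item[(iii)] at least $\frac12(\sigma_m\Pi/\pi+3)$ reserved indices of each family with high $m$.
\end{itemize}
\end{theo}
\begin{proof}
The \emph{supply} of a gap to a low distance is half its number of edges at that distance. Its supply to a high distance is the number of indices reserved for it. We label gaps by a parameter $u$ as follows.

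Chain gaps have $u=w/N$. One-sided gaps have $u<\frac14$, and plain gaps have $\frac14<u\le1$. For these two kinds, when $u\le\theta$, the excess is given by Lemma \ref{le:fields}(c) and we put $\hat u=u$. All gaps described so far have $r_0=N_1$.

For a plain gap with $u>\theta$, let $\hat u$ be the least number $\ge\theta$ with $2\rho(1-\hat u)\ge2-\rho(u)$. Since $h(u)\ge0$, we have $\hat u\le u$. Take $x=\lceil(u-\hat u)N+N^{4/5}\rceil$. Take $r_0=N_1$ if $\hat u=\theta$, and $r_0=\lfloor\hat uN\rfloor$ otherwise.

The last two columns below give the limiting supplies from Propositions \ref{pr:plain}--\ref{pr:chain}. They are functions of $t=i/N$ or $t=r/N$, and $\delta_u$ is a unit mass at $u$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l|l}
Gap & Density in $u$ & Supply to $Z_i$ & Supply to $X_r$\\ \hline\hline
plain, $\frac14<u\le1$ & $-\rho'(u)$ & $\one_{t<u}$ & $\one_{t>\hat u}$\\
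one-sided, $0<u<\frac14$ & $-2\rho'(u)$ & $\frac12\one_{t<u}$ & $\one_{t>u}+2\cdot\one_{1/4<t<(1+u)/4}$\\
chain, $0<u\le\frac14$ & $C'(u)$ & $0$ & $\one_{t>u}+u\,\delta_u$\\
chain, $\frac14<u\le\theta$ & $C'(u)$ & $0$ & $\one_{t>1/4}+\one_{1/4<t<u}+(\frac12-u)\,\delta_u$\\ \hline
\end{tabular}
\end{center}
We mix the gaps with the densities in the second column. Here, with $h_1(t)=h(t)-4\big(\rho(4t-1)-\rho(\frac14)\big)_+$,
\[
C(u)=\frac2u\int_0^u\big(\rho(t)+\rho(1-t)-1\big)\,dt\quad(u\le\tfrac14),\qquad
C(u)=\rho(\tfrac14)-\frac1{\frac12-u}\int_u^\theta h_1\quad(u\ge\tfrac14)\,.
\]
The two expressions agree at $\frac14$ because $I(\theta)=0$. The first increases because its integrand does. For the second, $(\frac12-u)C'=h_1-(\rho(\frac14)-C)$ is positive, since \eqref{eq:num} gives
\[
h_1\ge h(\tfrac14)-4\big(1-\rho(\tfrac14)\big)>0.16>-6I(\tfrac14)\ge\rho(\tfrac14)-C\,.
\]
The plain, one-sided and chain gaps have masses $\rho(\frac14)$, $2-2\rho(\frac14)$ and $\rho(\frac14)$, which add up to $2$.

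The total supply to $Z_i$ is $\rho(t)$. The total supply to $X_r$ is
\[
\begin{array}{ll}
2\big(1-\rho(t)\big)+\big(tC(t)\big)' & (t<\tfrac14),\\[2pt]
\big[\rho(\tfrac14)-\rho(t)\big]+\big[2-2\rho(\tfrac14)+h(t)-h_1(t)\big]+\big[\rho(\tfrac14)+h_1(t)\big]\quad & (\tfrac14<t<\theta),\\[2pt]
2-\text{(mass of the plain gaps with $\hat u>t$)} & (t>\theta).
\end{array}
\]
Each line equals $2\rho(1-t)$. In each row of the table, the integrals of the two supplies add up to the limiting length of the gap divided by $L$. The total length in units of $L$ is therefore
\begin{equation}\label{eq:cost}
\int_0^1\big(\rho(t)+2\rho(1-t)\big)\,dt=\frac{3\pi}4\,.
\end{equation}

We now discretize. Give the chain gap with parameter $w$ the mass $\frac2NC'(\frac wN)$, using left derivatives. For the other kinds, cut the parameter ranges into intervals of length $O(1/N)$ and take one gap with the mass of each interval. Omit parameters within $2N^{-1/8}$ of $0$ or $\frac14$, so that Propositions \ref{pr:plain} and \ref{pr:one} apply.

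Each total supply then falls short of its limit by at most $o(1)$, uniformly in the distance. Indeed, the conditions $t>\frac14$ and $t>\theta$ are realized exactly as $r>N_0$ and $r>N_1$, and the ends $i=1$ and $r=N$ are exact. Every other endpoint in the table moves by $o(1)$ and has a distribution without atoms. Each $r\le N_1$ lies in exactly one pair $\{w-1,w\}$, on the same side of $N_0$. Finally, $C'$ is piecewise continuous on $(0,\theta]$ and $uC'(u)\to0$ as $u\to0$.

Fix $\varepsilon>0$ with $\frac{3\pi}4+2\varepsilon<\pi c$. Add a mass $\varepsilon$ of plain gaps with $x=0$, which supply every $X_r$. Add a mass $\varepsilon$ of plain gaps with $u=1$, which supply every $Z_i$. For large $N$, the supply to $m$ now exceeds $\rho(m/L)+\varepsilon/2$ if $m$ is even, and $2\rho(m/L)+\varepsilon/2$ if $m$ is odd.

Let $D=N^2$. For each gap of mass $\mu$, put $\lceil\mu D\rceil$ pairs of consecutive copies in the period. Gap lengths are odd, so the two copies serve opposite parities. Every family gets at least $4D\rho(m/L)+\varepsilon D$ edges, or half as many reserved indices, and there are more than $4D$ sites. By \eqref{eq:cost}, $\Pi=2DL(\frac{3\pi}4+2\varepsilon+o(1))$. Hence $\sigma_m\Pi/\pi<4D\rho(m/L)$, and the theorem follows.
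\end{proof}

\section{Periodic models}\label{sec:models}

Take the decomposition of Theorem \ref{th:mix}, with sites $k_j$ and $G$ sites per period. The number $G$ is even. Put $\Phi(0)=0$ and define Hermitian matrices by
\[
H^\delta(f)_{k+m,k}=\delta^{\,v(k)+v(k+m)-\Phi(m)}\,H(f)_{k+m,k}\qquad(0\le m<L)\,.
\]
By Proposition \ref{pr:tight} they have a limit $H^0(f)$ as $\delta\to0^+$. It retains the diagonal entries at the sites and the entries for which equality holds in that proposition.

\subsection{Choice of the phases}
Let $\omega(z)=\prod_{j=1}^G\sin\big(\pi(z-k_j)/\Pi\big)$ and $R_j=|\omega'(k_j)|^{-1/2}$. Given $\tau\in\TT^G$, extended periodically, define
\[
\beta_{k_j}=R_j\epsilon_j\,,\qquad \epsilon_0=1\,,\qquad(-1)^{k_j}\epsilon_j\overline{\epsilon_{j+1}}=\tau_j\,.
\]
Consider a reserved index $i$ in the gap with $A_0=k_j$. Let $F$ be the component of $f$ at $Z_i$. Let $F^*(z)=\overline{f_{m,s}(\bar z)}$, where $m=X_{i-x}$ and $s(k_j)=1$. Replace either function by $0$ if its distance is low or undefined. Up to nonzero factors and a conjugation, the equations $H^0(f)\beta=0$ at $A_i$ and $B_i$ are
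\begin{equation}\label{eq:high}
\tau_jR_jF(A_0)+R_{j+1}F^*(A_i)=0\,,\qquad R_jF^*(A_0)-\tau_jR_{j+1}F(B_i)=0\,.
\end{equation}
They involve $\beta$ only at the sites.

\begin{prop}\label{pr:phases}
For some $\tau\in\TT^G$, the equations \eqref{eq:high} force every component of a test system at a high distance to vanish.
\end{prop}
\begin{proof}
For each high family, choose a block of $\lfloor\sigma_m\Pi/\pi\rfloor+1$ consecutive integers $l$. Substitute $\sum_lc_le^{\ii(y+2\pi l/\Pi)z}$ for the corresponding function $F$ or $F^*$. The equations of one period give a matrix $\mathcal M(y,\tau)$ acting on the coefficients. Its entries are polynomials in $e^{\pm\ii y}$ and $\tau$. The blocks matter only modulo $\Pi$, so there are finitely many such matrices.

Fix $y$ and delete the rows of any one gap. We show that the remaining matrix is injective for some complex $\tau$. Multiply the columns of $Z_i$ by $t^{i^2}$ and those of $X_r$ by $t^{r^2}$. Set $\tau_j=t^{\mu_j}$, where
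\[
\mu_j=x^2-(2r_0+2x+1)x\quad(x\ge1)\,,\qquad\mu_j=1\quad(x=0)\,,
\]
with $x,r_0$ the excess and threshold of the gap. For a reserved index, $\mu_j+i^2-(i-x)^2$ is negative if it is reserved for $Z_i$, and positive otherwise. Normalize the rows and let $t\to0$. Each reserved index then gives two evaluations of the function of its own family. For a given family, the evaluation points are distinct modulo $\Pi$. By Theorem \ref{th:mix}(iii) there are at least as many points as coefficients. The limit is a direct sum of injective Vandermonde matrices, as required.

Thus the set of $\tau\in\TT^G$ for which $\mathcal M(y,\tau)$ is not injective has the following property: its image under the omission of any one coordinate lies in the zero set of a nonzero polynomial. This semialgebraic set therefore has dimension at most $G-2$. The union over $e^{\ii y}\in\TT$ has dimension at most $G-1$, by the dimension theory of semialgebraic sets \cite{BCR}. We can hence fix $\tau$ so that all the matrices $\mathcal M(y,\tau)$ are injective for every real $y$.

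Now take a bounded solution of \eqref{eq:high}. Its Fourier transforms are distributions supported in the intervals $[-\sigma_m,\sigma_m]$. Multiplying them by a smooth $2\pi/\Pi$-periodic function forms an absolutely convergent combination of translates by $\Pi\ZZ$, and so preserves the equations. By a partition of unity, we may assume that each function is $\sum_le^{2\pi\ii lz/\Pi}g_l(z)$. Here $l$ runs over one block, and all $g_l$ have spectrum in one short interval.

Each equation, taken over all periods, says that a combination of translates of the $g_l$ vanishes on $\Pi\ZZ$. Its spectrum lies in an interval shorter than $2\pi/\Pi$, so it vanishes identically. Hence $\mathcal M(y,\tau)\hat g(y)=0$ as distributions. The matrix has a smooth left inverse, so $g=0$.
\end{proof}

\subsection{Deformation}

\begin{theo}[\textbf{Existence of models}]\label{th:model}
For every $c>\frac34$, a $(c,L)$-model exists for all sufficiently large odd $L$.
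\end{theo}
\begin{proof}
Take $\tau$ from Proposition \ref{pr:phases}. At the sites we have $\beta_{k+\Pi}=\vartheta\beta_k$ for some $|\vartheta|=1$. We extend $\beta$ to $\ZZ$, keeping this relation.

Consider a low family. Its $\Pi$-periodic test functions form a space of dimension at most $\sigma_m\Pi/\pi+1$, spanned by consecutive exponentials. By Theorem \ref{th:mix}(ii), evaluation at the left end of any one edge is a combination of the evaluations at the others. We can therefore choose periodic numbers $\pi_{k,m}$ on the edges $\{k,k+m\}$, all nonzero, such that $\sum s(k)\pi_{k,m}f_{m,s}(k)$ vanishes over a period for all these functions.

The edges form a forest whose components are finite and contain at most one site. Root each component at its site if it has one. Otherwise choose any root and give it a nonzero value. The equations $\beta_k\overline{\beta_{k+m}}=\pi_{k,m}$ then determine nonzero values on the forest. Put $\beta=0$ at all remaining points, in particular wherever $v=T$.

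For periodic test systems, define
\[
\Psi_\delta(\beta)(f)=\sum_{k=1}^\Pi\overline{\beta_k}\,(H^\delta(f)\beta)_k\,.
\]
Then $\Psi_0(\beta)=0$. Indeed, the low and high families contribute zero by construction. The diagonal contributes $\pm\sum_jf_0(k_j)/\omega'(k_j)$, since both $(-1)^{k_j}$ and the sign of $\omega'(k_j)$ alternate. This sum vanishes by the residue theorem on a period strip, because $\pi G/\Pi>\sigma_0$.

Suppose that $H^0(f)\beta=0$ for a test system $f$, not necessarily periodic. The high components vanish by Proposition \ref{pr:phases}. Working from the leaves of the forest to its roots shows that every entry of $H^0(f)$ on an edge is zero. Hence the low components vanish, by Theorem \ref{th:mix}(ii) and Appendix \ref{sec:not}. The equations at the sites now give $f_0(k_j)=0$, so $f_0=0$ by Theorem \ref{th:mix}(i). Thus
\begin{equation}\label{eq:inj}
H^0(f)\beta=0\quad\Longrightarrow\quad f=0\,.
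\end{equation}

Regard $\Psi_\delta$ as a map between finite-dimensional real spaces, from sequences with multiplier $\vartheta$ to linear forms on periodic test systems. By \eqref{eq:inj}, the derivative of $\Psi_0$ at $\beta$ is onto. The implicit function theorem gives $\beta^\delta\to\beta$ with $\Psi_\delta(\beta^\delta)=0$.

For small $\delta$, \eqref{eq:inj} also holds for $H^\delta$ and $\beta^\delta$. Otherwise, take counterexamples with $\delta\to0$ and supremum norm $1$ on $\RR$. Translate them by multiples of $\Pi$ so that some component exceeds $\frac12$ in modulus somewhere on $[0,\Pi]$. A locally uniform limit then contradicts \eqref{eq:inj}.

Finally, put $\alpha_k=\delta^{v(k)}\beta_k^\delta$. Multiplying each $f_{m,s}$ by $\delta^{-\Phi(m)}$ turns these two properties into those of Definition \ref{def:model}.
\end{proof}

\section{From models to codes}\label{sec:global}

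\subsection{Parameters and weighted polynomials}
Fix $\frac34<c_1<c$. Choose $L_0\ge1$ so that $(c_1,L)$-models exist for all odd $L\ge L_0$. Choose integers $Q\ge L_0+4$ and $M$ so that
\[
P=M+Q+1\,,\qquad\Lambda=c_1P^2<cM^2\,.
\]
Let $\varrho(y)=P\sqrt{1-y^2}$. Divide the interval $\{\varrho\ge Q-1\}$ at points $Y_0<\dots<Y_J$ so that $\varrho$ varies by at most $1$ on each piece. Choose odd integers $L_j\ge L_0$ with
\begin{equation}\label{eq:Lj}
L_j\le\varrho<L_j+3\quad\text{on }[Y_{j-1},Y_j]\,,
\end{equation}
and fix a $(c_1,L_j)$-model $\alpha^{(j)}$ for each $j$. None of these data depend on $n$.

Now let $n\to\infty$, and put
\[
g=\lfloor\sqrt{n/\Lambda}\rfloor,\quad\Delta=\frac{2g}n,\quad y_k=k\Delta-1,\quad
W(y)=(1-y^2)^{Qg/2}\prod_{j=0}^J(y-Y_j)^{2\lfloor g/(2J+2)\rfloor}\,.
\]
Note that $g\Delta\to2/\Lambda$. For $0\le m\le M$, let $\mathcal F_m$ consist of the functions
\[
F(y)=(1-y^2)^{mg/2}\,W(y)\,p(y)\,,\qquad\deg p\le(M-m)g\,,
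\]
with the supremum norm on $[-1,1]$. Put $\Omega_m=P^2\varrho^{-2}\sqrt{(\varrho^2-(Q+m)^2)_+}$. For $m<L_j$, \eqref{eq:Lj} gives $(Q+m)/\varrho\ge m/L_j$. Therefore
\begin{equation}\label{eq:type}
\frac2\Lambda\,\Omega_m\le\frac2{c_1L_j}\,\rho\Big(\frac m{L_j}\Big)\quad\text{on }[Y_{j-1},Y_j]\,.
\end{equation}
The right side is the number $\sigma_m$ of the $j$-th model.

\begin{lemm}\label{le:weighted}
There are constants $\varepsilon,\gamma,C>0$ such that, for large $n$, every $F\in\mathcal F_m$ with $\|F\|\le1$ satisfies:
\begin{itemize}
\item[(a)] $|F(y)|\le e^{-\gamma g}$ if $y\in[-1,1]$ and $\varrho(y)\le Q+m-1$;
\item[(b)] $|F(y+\ii y')|\le\exp\big(g\Omega_m(y)|y'|+Cg|y'|^{3/2}\big)$ if $y\in[Y_0,Y_J]$ and $|y'|\le\varepsilon$;
\item[(c)] $|F(z)|\le e^{-\gamma g}$ if $z\in\CC$ and $|z-Y_j|\le2\varepsilon$ for some $j$.
\end{itemize}
\end{lemm}
\begin{proof}
Let $\mu=(Q+m)/P<1$ and $a=\sqrt{1-\mu^2}$. Then $F=(1-z^2)^{\mu Pg/2}\tilde p$ with $\deg\tilde p\le(1-\mu)Pg$. Consider
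\[
U(z)=\operatorname{Re}\int_a^z\frac{\sqrt{t^2-a^2}}{t^2-1}\,dt\,,
\]
where the root is asymptotic to $t$ and is cut along $[-a,a]$. The periods of the integral are imaginary, so $U$ is single-valued. It vanishes on the cut. Up to bounded terms, it equals $\frac\mu2\log|z\mp1|$ near $\pm1$ and $\log|z|$ near infinity. Hence $\log|F|-PgU$ is subharmonic and bounded above off the cut. The maximum principle gives $|F|\le e^{PgU}$.

On $a<|y|\le1$, the function $U$ is negative and decreases with $|y|$. This gives (a). The square root is H\"older continuous of order $\frac12$, so $P|\partial_{y'}U(y+\ii y')|\le\Omega_m(y)+C|y'|^{1/2}$. This gives (b). Finally, $|F|\le e^{O(g)}$ on a fixed disc around $Y_j$, and $F$ has a zero there of order proportional to $g$. The Schwarz lemma gives (c) for small $\varepsilon$.
\end{proof}

We also take $4\varepsilon<Y_j-Y_{j-1}$ for all $j$. By \eqref{eq:Lj}, part (a) applies on the whole $j$-th piece when $m\ge L_j$.

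\subsection{An approximate code}
Let $K_j=\{k:Y_{j-1}+\varepsilon\le y_k\le Y_j-\varepsilon\}$ and $K=\bigcup_jK_j$. For large $n$, the blocks $K_j$ are more than $M$ apart. Given $\alpha\in\CC^K$, put $\chi_k=\alpha_k\sqrt{W(y_k)}$ on $K$ and $\chi_k=0$ elsewhere. Then
\[
\chi_k\overline{\chi_{k+m}}\,\gamma_m(k)\,p(y_k)=(n/2)^{mg}\,\alpha_k\overline{\alpha_{k+m}}\,\Gamma_m(y_k)F(y_k)\,,
\]
where
\[
\Gamma_m(y)^2=\frac{W(y+m\Delta)}{W(y)}\prod_{l=1}^{mg}\Big(1+\frac{2l}{n(1+y)}\Big)\Big(1-\frac{2(l-1)}{n(1-y)}\Big)\,.
\]
Take logarithms and use $g^2/n\to1/\Lambda$. This shows that $\Gamma_m$ is holomorphic and converges uniformly on each rectangle
\[
Y_{j-1}+\tfrac\varepsilon2\le\operatorname{Re}y\le Y_j-\tfrac\varepsilon2\,,\qquad|\operatorname{Im}y|\le\varepsilon\,,
\]
and that the limit is positive for real $y$.

Let $\mathcal F$ be the real space of collections $F=(F_{m,s})$, with $m\le M$, $F_{m,s}\in\mathcal F_m$ and $F_0$ real. We give it the maximum norm. Let $H_F$ be the matrix \eqref{eq:H} on $K$ built from the functions $k\mapsto\Gamma_m(y_k)F_{m,s}(y_k)$. Its operator norm is $O(\|F\|)$. The equations \eqref{eq:KL} become
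\begin{equation}\label{eq:goal}
\langle\alpha,H_F\alpha\rangle=0\qquad\text{for all }F\in\mathcal F\,.
\end{equation}
Define $\alpha^0\in\CC^K$ by $\alpha^0=\alpha^{(j)}$ on $K_j$.

\begin{prop}\label{pr:approx}
One has $|\langle\alpha^0,H_F\alpha^0\rangle|\le\varepsilon_n\|F\|$ for all $F\in\mathcal F$, where $\varepsilon_n\to0$.
\end{prop}
\begin{proof}
Let $\|F\|\le1$, and consider one block $K_j$ and one family. If $m\ge L_j$, the contribution is exponentially small by Lemma \ref{le:weighted}(a).

Let $m<L_j$. By Definition \ref{def:model}(i), the periodic sequence $s(k)\alpha^{(j)}_k\overline{\alpha^{(j)}_{k+m}}$ is a fixed combination of exponentials $e^{\ii tk}$ with $\sigma_m<t<2\pi-\sigma_m$. For each of them,
\[
\sum_{k,\,k+m\in K_j}e^{\ii tk}(\Gamma_mF_{m,s})(y_k)=\oint(\Gamma_mF_{m,s})(z\Delta-1)\,\frac{e^{\ii tz}}{e^{2\pi\ii z}-1}\,dz\,.
\]
The contour is a rectangle with vertical sides at half-integers and horizontal sides at $\operatorname{Im}z=\pm y'/\Delta$, where $y'\le\varepsilon$ is fixed. Its length is $O(g)$. On the vertical sides the fraction is bounded, and Lemma \ref{le:weighted}(c) applies. On the horizontal sides the fraction is $O(e^{-\min(t,2\pi-t)y'/\Delta})$. By Lemma \ref{le:weighted}(b) and \eqref{eq:type}, the integrand is exponentially small there too when $y'$ is small enough.
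\end{proof}

\begin{prop}\label{pr:nondeg}
There is $c_0>0$ such that $\|H_F\alpha^0\|_2\ge c_0\|F\|$ for all large $n$ and all $F\in\mathcal F$.
\end{prop}
\begin{proof}
Otherwise there is a sequence $n\to\infty$ with $\|F\|=1$ and $\|H_F\alpha^0\|_2\to0$. Along a subsequence, a fixed component has modulus $1$ at points converging to some $y_*$. By Lemma \ref{le:weighted}(a) and (c), $Y_{j-1}+2\varepsilon\le y_*\le Y_j-2\varepsilon$ for some $j$.

Let $\Pi$ be the period of the $j$-th model. Choose $k\in\Pi\ZZ$ with $y_k$ within $\Pi\Delta$ of the maximum point. By Lemma \ref{le:weighted}(b), a subsequence of the functions $z\mapsto(\Gamma_mF_{m,s})(y_k+\Delta z)$ converges locally uniformly to entire functions $f_{m,s}$, not all zero. They vanish for $m\ge L_j$. By \eqref{eq:type}, the others form a test system. The translated sequence $\alpha^0$ equals $\alpha^{(j)}$ times a number of modulus $1$ on intervals exhausting $\ZZ$. Hence $H(f)\alpha^{(j)}=0$, contrary to Definition \ref{def:model}(ii).
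\end{proof}

\subsection{The exact code}

\begin{theo}[\textbf{Codes at the parameter count}]\label{th:main}
For every $c>\frac34$ and all sufficiently large $n$, there is a permutation-invariant code encoding one qubit into $n$ qubits with distance at least $\sqrt{n/c}$. In particular,
\[
\limsup_{d\to\infty}\frac{n(d)}{d^2}\le\frac34\,.
\]
\end{theo}
\begin{proof}
Let $V=\{H_F\alpha^0:F\in\mathcal F\}$, a real subspace of $\CC^K$. By Proposition \ref{pr:nondeg}, $F\mapsto H_F\alpha^0$ is an isomorphism onto $V$, with inverse of norm at most $1/c_0$. For $\beta\in V$, define $\Psi(\beta)\in V$ by
\[
\operatorname{Re}\langle\Psi(\beta),H_F\alpha^0\rangle=\langle\alpha^0+\beta,H_F(\alpha^0+\beta)\rangle\qquad(F\in\mathcal F)\,.
\]
Then $\Psi(\beta)=\Psi(0)+2\beta+R(\beta)$. Here $\|\Psi(0)\|_2\le\varepsilon_n/c_0$ by Proposition \ref{pr:approx}, and $\|R(\beta)\|_2\le C\|\beta\|_2^2$ with $C$ independent of $n$.

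For large $n$, the map $\beta\mapsto-\frac12(\Psi(0)+R(\beta))$ sends the ball of radius $\varepsilon_n/c_0$ in $V$ into itself. By Brouwer's theorem it has a fixed point $\beta$. The vector $\alpha^0+\beta$ is nonzero and satisfies \eqref{eq:goal}. Proposition \ref{pr:KL} gives a code of distance at least $Mg+1$. Since $n/g^2\to\Lambda<cM^2$, this exceeds $\sqrt{n/c}$ for large $n$.
\end{proof}

\section{Outlooks}\label{sec:out}

We have shown that the length predicted by counting parameters is attained to leading order. Through the correspondences of \cite{AAB26}, the same amplitudes give spin codes and two-mode bosonic codes.

The lower bound in \eqref{eq:conj} remains open. A smaller leading constant would require solutions of a system with more equations than unknowns, and our method cannot produce these, since it relies on a surjective linearization.

The proof uses compactness and gives no explicit threshold for $n$. The amplitudes are complex and of very different sizes. It would be useful to have an effective version, and to know whether the constant $\frac34$ is attained by real codes with the symmetries of \cite{PR}, as the computations in \cite{Bond} suggest.

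For codes of dimension $\mathsf K$, the count of parameters predicts the constant $(\mathsf K^2-1)/(2\mathsf K)$. The main missing step appears to be an analogue of Theorem \ref{th:mix} with $\mathsf K$ residue classes in place of the two parities.

\appendix
\section{Notations}\label{sec:not}

\paragraph{General conventions.}
We write $w^{\underline i}=w(w-1)\cdots(w-i+1)$ and $u_+=\max(u,0)$. The unit circle is $\TT$, and $\one$ denotes an indicator. Inner products are linear in the second argument. The primitive used in \eqref{eq:num} is
\[
I(u)=\tfrac12\big(u\rho(u)+\arcsin u\big)+\arccos(1-u)-(1-u)\rho(1-u)-2u\,.
\]

\paragraph{Band-limited functions.}
Let $f$ be entire with $f(z)=O(e^{\sigma|\operatorname{Im}z|})$. We use three standard facts.
\begin{itemize}
\item The restriction of $f$ to $\RR$ has Fourier transform supported in $[-\sigma,\sigma]$ (Paley--Wiener--Schwartz).
\item One has $|f(z)|\le e^{\sigma|\operatorname{Im}z|}\sup_\RR|f|$ (Phragm\'en--Lindel\"of). Such functions with a common bound on $\RR$ therefore form a normal family.
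\item If $f$ vanishes on a $\Pi$-periodic real set with more than $\sigma\Pi/\pi$ points per period, then $f=0$. To see this, divide by the product of the corresponding sines and apply Liouville's theorem.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Ruskai} M.~B. Ruskai, \emph{Pauli exchange errors in quantum computation}, Phys. Rev. Lett. \textbf{85}, 194 (2000).
\bibitem{PR} H.~Pollatsek and M.~B. Ruskai, \emph{Permutationally invariant codes for quantum error correction}, Linear Algebra Appl. \textbf{392}, 255 (2004).
\bibitem{AAB26} A.~Aydin, V.~V. Albert and A.~Barg, \emph{Quantum error correction beyond $SU(2)$: spin, bosonic, and permutation-invariant codes from convex geometry}, PRX Quantum \textbf{7}, 010341 (2026).
\bibitem{Ouyang} Y.~Ouyang, \emph{Permutation-invariant quantum codes}, Phys. Rev. A \textbf{90}, 062317 (2014).
\bibitem{AAB24} A.~Aydin, M.~A. Alekseyev and A.~Barg, \emph{A family of permutationally invariant quantum codes}, Quantum \textbf{8}, 1321 (2024).
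\bibitem{ZC} Y.-X. Zhang and J.-L. Chen, \emph{Optimal lengths of permutation-invariant quantum codes}, arXiv:2612.00683.
\bibitem{minlength} \emph{On the minimum length of permutation-invariant codes}, arXiv:2612.37222.
\bibitem{KL} E.~Knill and R.~Laflamme, \emph{Theory of quantum error-correcting codes}, Phys. Rev. A \textbf{55}, 900 (1997).
\bibitem{Bond} L.~J. Bond, J.~Min\'a\v r, M.~Ozols, A.~Safavi-Naini and V.~Visnevskyi, \emph{Permutation-invariant codes: a numerical study and qudit constructions}, arXiv:2603.10981.
\bibitem{Viro} O.~Viro, \emph{Patchworking real algebraic varieties}, arXiv:math/0611382.
\bibitem{Draisma} J.~Draisma, \emph{A tropical approach to secant dimensions}, J. Pure Appl. Algebra \textbf{212}, 349 (2008).
\bibitem{ST} E.~B. Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields}, Springer (1997).
\bibitem{Beurling} A.~Beurling, \emph{The Collected Works of Arne Beurling}, Vol.~2, Birkh\"auser (1989).
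\bibitem{BRV} A.~Bondarenko, D.~Radchenko and M.~Viazovska, \emph{Optimal asymptotic bounds for spherical designs}, Ann. of Math. \textbf{178}, 443 (2013).
\bibitem{BCR} J.~Bochnak, M.~Coste and M.-F. Roy, \emph{Real Algebraic Geometry}, Springer (1998).
\end{thebibliography}

\end{document}
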